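# A short proof that feedback does not increase the capacity of approximately memoryless POST channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chen and Wang proved that feedback does not increase the capacity of a POST channel that is close to a surjective memoryless channel. We give a short proof of their theorem from the operational definition of capacity. We solve two linear systems whose sizes do not depend on the blocklength. The first gives the converse, and the second gives a hidden Markov input that meets it without feedback. Apart from elementary probability and linear algebra, we use only Perron's theorem on positive matrices.

## 1. The theorem

Let $\mathcal X,\mathcal Y$ be finite alphabets and $k=|\mathcal Y|$. Logarithms are natural, $H$ is entropy, $D$ is relative entropy, and $0\log 0=0$.

A *POST channel* is a kernel $Q(y|x,s)$ whose state $s\in\mathcal Y$ is the previous output. Write
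$$Q(y^n|x^n,y_0)=\prod_{t=1}^n Q(y_t|x_t,y_{t-1}).$$

A code of length $n$ has $M$ equiprobable messages. The input $X_t$ is a function of the message and, if there is feedback, of $Y_1,\dots,Y_{t-1}$. The decoder sees $Y_1,\dots,Y_n$. A rate $R$ is *worst-case* (or *best-case*) *achievable* if there are codes with $\frac1n\log M\to R$ whose error probability, maximized (or minimized) over the initial state, tends to $0$. When the largest achievable rate is the same under both criteria, it is called the capacity. It is denoted $C(Q)$ without feedback and $C_f(Q)$ with feedback.

A memoryless channel $W(y|x)$ is *surjective* if there are a set $S\subseteq\mathcal X$ of size $k$, a strictly positive distribution $p$ on $S$, and a number $c$ such that:

- the matrix $W_S=(W(y|x))_{x\in S,\,y\in\mathcal Y}$ is invertible;
- with $q=pW_S$, the divergence $D(W(\cdot|x)\,\|\,q)$ equals $c$ for $x\in S$ and is less than $c$ for $x\notin S$.

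This is the definition in [1], where $p$ is the capacity-achieving input and $c$ is the capacity of $W$. (That input vanishes outside $S$, because $c$ is the average of the divergences under it.) Since $W_S$ has no zero column, $q$ is strictly positive.

**Theorem** ([1, Theorem 1]). *For every surjective $W$ there is $\delta>0$ such that $C(Q)=C_f(Q)$ for every POST channel $Q$ with $\max_{x,s,y}|Q(y|x,s)-W(y|x)|\le\delta$.*

## 2. Previous work and what is new

Shannon [2] proved that feedback does not increase the capacity of a memoryless channel. Permuter, Asnani and Weissman [3] proved the same for the symmetric binary POST$(a,b)$ channels. Their method is to reproduce, without feedback, the output law of the optimal feedback strategy. For those channels, Kourtellaris, Charalambous and Tzortzis [4] showed that a Markov input suffices.

The theorem above is due to Zhang, Chen and Wang [1], and theirs is the only proof I know of. It follows the method of [3]. It starts from known capacity formulas without feedback [5, 6] and with feedback [7, 8], and analyzes the maximizer of the feedback formula. It then inverts the $n$-letter channel and proves by inductive estimates that the resulting input is nonnegative for every $n$.

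**What is new** is the proof. Its main ingredient is the single-letter identity (3), which involves $k$ positive $k\times k$ matrices. The $n$-letter input is built from products of these matrices, so it is automatically nonnegative. No optimization problem appears, no coding theorem is quoted, and $|\mathcal X|>|\mathcal Y|$ is not a separate case.

The proof also gives three facts not stated in [1]:

1. The capacity is $\log\lambda$, where $\lambda$ is the Perron eigenvalue of the explicit matrix (1).
2. The strong converse holds, with or without feedback.
3. Capacity is achieved by codewords drawn from a hidden Markov source with $k$ states.

**Borrowed ideas.** The aim of matching the output law comes from [3] and [1]. Step 1 applies Muroga's linear system [9] in each state. Todorov [10] uses a similar linearization, together with a principal eigenvalue, for Markov decision problems. Identity (3) is an intertwining relation in the spirit of Rogers and Pitman [11], and choosing a basis that makes matrices nonnegative is standard in hidden Markov realization theory [12]. Step 4 uses Shannon's threshold decoder [13] and the classical Chebyshev proof of the strong converse [14].

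We use **Perron's theorem** in this form: a square matrix with positive entries has exactly one eigenvalue that admits an eigenvector with positive entries. This *Perron eigenvalue* is positive.

## 3. Proof

We regard $W$ as a POST channel that ignores its state. "For $Q$ near $W$" means "for all $Q$ within some $\delta>0$ of $W$, where $\delta$ depends only on $W$". We impose three such restrictions, all in Steps 1 and 2, and the theorem holds with the smallest of the three values of $\delta$. Inequalities between vectors or matrices are entrywise.

### Step 1. Output weights

For $Q$ near $W$, each matrix $Q_s=(Q(y|x,s))_{x\in S,\,y\in\mathcal Y}$ is invertible. Define
$$A(s,y)=\exp\Big(-\sum_{x\in S}Q_s^{-1}(y,x)\,H\big(Q(\cdot|x,s)\big)\Big),\qquad s,y\in\mathcal Y,\tag{1}$$
and, for every $x\in\mathcal X$,
$$d(x,s)=\sum_yQ(y|x,s)\log\frac{Q(y|x,s)}{A(s,y)}.$$
Both are continuous in $Q$. For fixed $s$, the equations $d(x,s)=0$, $x\in S$, form a linear system with matrix $Q_s$ in the unknowns $\log A(s,y)$. Formula (1) is its unique solution.

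At $Q=W$, surjectivity shows that this solution is $A(s,y)=e^cq(y)$, and that $d(x,s)=D(W(\cdot|x)\|q)-c<0$ for $x\notin S$. Hence, for $Q$ near $W$ and all $s$,
$$d(x,s)\le0\quad\text{for all }x\in\mathcal X,\quad\text{with equality for }x\in S.\tag{2}$$

### Step 2. The key identity

Since $p>0$, we can fix $\varepsilon\in(0,1]$, depending only on $W$, such that
$$r_x(y):=p(x)+\varepsilon\,q(y)\,W_S^{-1}(y,x)>0\qquad(x\in S,\ y\in\mathcal Y).$$
Let $\mathbf 1$ be the all-ones row vector in $\mathbb R^{\mathcal Y}$, let $e_s$ be the unit row vectors, and put
$$\ell_s=\mathbf 1+\varepsilon e_s\qquad(s\in\mathcal Y).$$
The $\ell_s$ form a basis: their sum is $(k+\varepsilon)\mathbf 1$, so their span contains every $e_s$.

**Lemma.** *For $Q$ near $W$ there are $k\times k$ matrices $K_x$, $x\in S$, with positive entries, such that*
$$\sum_{x\in S}Q(y|x,s)\,\ell_sK_x=A(s,y)\,\ell_y\qquad(s,y\in\mathcal Y).\tag{3}$$

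*Proof.* Define $K_x$ by its action on the basis:
$$\ell_sK_x=\sum_{z\in\mathcal Y}A(s,z)\,Q_s^{-1}(z,x)\,\ell_z .$$
Multiplying by $Q(y|x,s)$ and summing over $x\in S$ gives (3).

The matrix $K_x$ is continuous in $Q$, so it suffices to check positivity at $Q=W$. There $A(s,z)=e^cq(z)$ and $qW_S^{-1}=p$, so the definition reads $\ell_sK_x=e^cr_x$ for every $s$. The entries of each $\ell_s$ sum to $k+\varepsilon$. Hence $K_x$ is the matrix all of whose rows equal $e^cr_x/(k+\varepsilon)$, which is positive. ∎

From now on $Q$ is fixed, and we use only (2) and the lemma.

### Step 3. The input distribution

Let $K=\sum_{x\in S}K_x$. By Perron's theorem, $Kh=\lambda h$ for some $\lambda>0$ and some positive column vector $h$ with $\mathbf 1h=1$. Note that $1\le\ell_sh\le2$ for all $s$. Define
$$\mu(x^n)=\lambda^{-n}\,\mathbf 1K_{x_1}\cdots K_{x_n}h\qquad(x^n\in S^n).$$
These numbers are positive and sum to $\lambda^{-n}\mathbf 1K^nh=1$.

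Write $A(y_0^n)=\prod_{t=1}^nA(y_{t-1},y_t)$. Applying (3) $n$ times and multiplying by $h$ gives
$$\sum_{x^n\in S^n}Q(y^n|x^n,y_0)\;\ell_{y_0}K_{x_1}\cdots K_{x_n}h=A(y_0^n)\;\ell_{y_n}h.\tag{4}$$

Sum (4) over $y^n$. The left side becomes $\ell_{y_0}K^nh=\lambda^n\ell_{y_0}h\le 2\lambda^n$. Since $\ell_{y_n}h\ge1$,
$$\sum_{y^n}A(y_0^n)\le2\lambda^n.\tag{5}$$
(For $n=1$, the summed identity says that $(\ell_sh)_s$ is a positive eigenvector of $A$ with eigenvalue $\lambda$. So $\lambda$ is also the Perron eigenvalue of $A$.)

Using instead $\ell_{y_0}\ge\mathbf 1$ and $\ell_{y_n}h\le2$ in (4), we get
$$\sum_{x^n\in S^n}\mu(x^n)\,\frac{Q(y^n|x^n,y_0)}{A(y_0^n)}\le2\lambda^{-n}\qquad\text{for every }y_0^n.\tag{6}$$

### Step 4. Coding

We show that (5) gives the converse and (6) gives achievability. Put
$$T(x^n,y_0^n)=\log\frac{Q(y^n|x^n,y_0)}{A(y_0^n)}=\sum_{t=1}^n\log\frac{Q(y_t|x_t,y_{t-1})}{A(y_{t-1},y_t)},$$
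with $\log0=-\infty$. Let $b$ be the largest value of $|\log(Q(y|x,s)/A(s,y))|$ over triples with $Q(y|x,s)>0$. Set $\tau=n^{2/3}$ and $\eta_n=nb^2/\tau^2$, so that $\eta_n\to0$.

Fix an encoder, with or without feedback, a message, and the state $y_0$. Given the past, the $t$-th term of $T=T(X^n,Y_0^n)$ has mean $d(X_t,Y_{t-1})$ and variance at most $b^2$. So $T-\sum_td(X_t,Y_{t-1})$ is a sum of martingale differences, with mean $0$ and variance at most $nb^2$. By (2) and Chebyshev's inequality,
$$\Pr\{T>\tau\}\le\eta_n,\qquad\text{and}\qquad\Pr\{T<-\tau\}\le\eta_n\ \text{ if all inputs lie in }S.\tag{7}$$

**Converse, with feedback.** Take any feedback code with $M$ messages and any initial state $y_0$. Let $\mathcal D_m\subseteq\mathcal Y^n$ be the disjoint decoding sets. Given message $m$, an output $y^n$ has probability $e^{T}A(y_0^n)$, where $T$ is evaluated at the inputs that the encoder produces from $m$ and $y^n$. Splitting according to whether $T>\tau$, and using (7) and (5),
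$$\Pr\{\text{correct decoding}\}\le\eta_n+\frac{e^\tau}{M}\sum_m\sum_{y^n\in\mathcal D_m}A(y_0^n)\le\eta_n+\frac{2e^\tau\lambda^n}{M}.$$
So at every rate above $\log\lambda$, the error probability tends to $1$ from every initial state. Taking $M=1$ shows in passing that $\lambda\ge1$.

**Achievability, without feedback.** Spend one channel use on a fixed symbol, and call its output $Y_0$. The receiver now knows the state. For the next $n$ uses, draw $M=\lceil\lambda^ne^{-2\tau}\rceil$ codewords independently from $\mu$. The decoder chooses the message whose codeword $x^n$ satisfies $T(x^n,Y_0^n)\ge-\tau$, and guesses arbitrarily if there is not exactly one.

Condition on $Y_0=y_0$. By (7), the transmitted codeword fails the test with probability at most $\eta_n$. Any other codeword is independent of the output, so (6) gives $\mathbb E\,e^{T}\le2\lambda^{-n}$ for it. By Markov's inequality, it passes the test with probability at most $2e^\tau\lambda^{-n}$. The error probability, averaged over codebooks, is therefore at most
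$$\eta_n+2(M-1)e^\tau\lambda^{-n}\le\eta_n+2e^{-\tau}.$$

Summing over the $k$ values of $y_0$, we find a single codebook whose error probability is at most $k(\eta_n+2e^{-\tau})$ for every $y_0$. The true initial state affects only the law of $Y_0$, so this bound holds from every initial state. The bound tends to $0$, and the rate $\frac1{n+1}\log M$ tends to $\log\lambda$.

Thus $\log\lambda$ is worst-case achievable without feedback, and no larger rate is even best-case achievable with feedback. Both capacities therefore exist, and
$$C(Q)=C_f(Q)=\log\lambda.\qquad\blacksquare$$

## 4. Remarks

These remarks are not needed for the proof.

**What identity (3) means.** Define the stochastic kernels
$$\Gamma(x,u'|u)=\frac{K_x(u,u')h(u')}{\lambda h(u)},\qquad\Lambda(u|s)=\frac{\ell_s(u)h(u)}{\ell_sh},\qquad P(y|s)=\frac{A(s,y)\,\ell_yh}{\lambda\,\ell_sh}.$$
Let the encoder keep a private state $U_t\in\mathcal Y$ and draw $(X_t,U_t)$ from $\Gamma(\cdot,\cdot|U_{t-1})$. With $U_0\sim h$, the input has law $\mu$. This is the $k$-state hidden Markov source mentioned in Section 2. Identity (3) becomes
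$$\sum_{u,x}\Lambda(u|s)\,\Gamma(x,u'|u)\,Q(y|x,s)=P(y|s)\,\Lambda(u'|y).$$

In words, if the private state starts as a $\Lambda$-noisy copy of the channel state, then it remains one without any feedback, and the output is a Markov chain with kernel $P$. The parameter $\varepsilon$ measures the fidelity of the copy. Taking it nonzero makes the equations for $\Gamma$ solvable, and taking it small makes the solution positive.

**Comparison with the original proof.**

| Ingredient of [1] | Replacement here |
|---|---|
| Uniqueness and convergence of the feedback optimizer (Lemmas 2 and 3, Appendix B) | Formula (1) |
| Reduction to equal alphabet sizes (Lemma 4) | Continuity of a strict inequality, giving (2) |
| Inversion of $k^n\times k^n$ matrices, with inductions for positivity and for ratios of input probabilities (Section III-A) | The lemma in Step 2 |
| Indecomposability and connectivity (Lemma 1, Appendix A), and the coding theorems of [5–8] | Chebyshev's and Markov's inequalities in Step 4 |
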